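# A short proof of the late-time expansions for the Vlasov–Poisson system near vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigorgne and Velozo Ruiz proved that small solutions of the three-dimensional Vlasov–Poisson system have polyhomogeneous expansions to all orders, and that they scatter at any polynomial rate along modified characteristics. We give a short, self-contained proof. The moments of $x-tv$, taken at fixed $x/t$, satisfy a triangular system, and integrating it in time gives the full expansion of the density and the force before any scattering statement is proved. The rest follows from Taylor's formula. Order $n$ requires $n+2$ derivatives of the data, instead of $1+(n+1)(n+2)/2$.

## 1. Introduction

For $\mu=\pm1$, $t\ge0$ and $x,v\in\mathbb R^3$, consider
$$
\partial_tf+v\cdot\nabla_xf-\mu\nabla\phi\cdot\nabla_vf=0,\qquad \nabla\phi=K*\rho,\qquad \rho=\int f\,dv,\qquad f|_{t=0}=f_0, \tag{VP}
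$$
where $K(x)=x/(4\pi|x|^3)$, so that $\Delta\phi=\rho$. By a solution we mean a $C^1$ solution whose force $\nabla\phi$ is continuous, and bounded on compact time intervals. No sign condition is imposed on $f$.

### Previous results

Global existence for small data is due to Bardos and Degond [BD]. Sharp decay of derivatives was obtained in [HRV, Sm]. Modified scattering was proved by Choi and Kwon [CK], and with an explicit logarithmic correction in [IPWW, Pa, FOPW]. Bigorgne [Bi] recently proved it without loss of regularity or weights.

Expansions to all orders for the Cauchy problem are the main theorem of Bigorgne and Velozo Ruiz [BV, Theorems 1.2 and 3.2]. We know of no other proof of that theorem. Schlue and Taylor [ST] independently obtained expansions for solutions constructed from smooth, compactly supported scattering data. Mattingly, Pankavich and Ben-Artzi [MPB1, MPB2] identify higher-order profiles for neutral plasmas under cancellation conditions, using limits of spatial averages and moments. They remark in [MPB2] that their methods can be extended to polyhomogeneous expansions.

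### Statement

Let $C_b^r$ be the space of $C^r$ functions whose derivatives of order $\le r$ are bounded. Let $B^r\subset C^r(\mathbb R^3)$ be the space with norm
$$
\|u\|_r=\max_{|\beta|\le r}\sup_y\,\langle y\rangle^4|\partial^\beta u(y)|.
$$
Fix $N\ge2$ and put
$$
[f_0]_{a,b}=\max_{|\kappa|\le N}\sup_{x,v}\,\langle x\rangle^a\langle v\rangle^b|\partial_{x,v}^\kappa f_0|,
\qquad \mathcal D=\{(t,x,v):t\ge2,\ |x|\le t\}.
$$

**Theorem.** *There is $\varepsilon_N>0$ such that (VP) has a unique global solution whenever $f_0\in C^N$ and $[f_0]_{8,7}\le\varepsilon_N$.*

*Suppose also that $[f_0]_{N_x,N_v}<\infty$ for some $N_x\ge8$, $N_v\ge7$, and let $n_*=\min(N-2,\lfloor N_x\rfloor-6)$. Then there exist:*

- *profiles $\rho_{q,p}\in B^{N-1-q}$ and $E_{q,p}=K*\rho_{q,p}$ for $0\le p\le q\le n_*$, with $\rho_{0,0}(v)=\lim_{t\to\infty}\int f(t,x,v)\,dx$;*
- *a scattering state $f_\infty\in C_b^{N-2}(\mathbb R^6)$;*
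- *maps $X_0=x$, $V_0=v$ and, for $1\le n\le n_*+1$, with $E_\infty=E_{0,0}$,*
$$
\begin{aligned}
X_n&=x+\mu E_\infty(v)\log t+\sum_{q=1}^{n-1}\sum_{|\alpha|+p\le q}\frac{x^\alpha\log^pt}{t^q}\,\mathbb X_{q,\alpha,p}(v),\\
V_n&=v+\frac\mu tE_\infty(v)+\sum_{q=1}^{n-1}\sum_{|\alpha|+p\le q}\frac{x^\alpha\log^pt}{t^{q+1}}\,\mathbb V_{q,\alpha,p}(v),
\end{aligned}
$$
*where $\mathbb X_{q,\alpha,p},\mathbb V_{q,\alpha,p}\in C_b^{N-1-q}$;*

*such that the following hold for $0\le n\le n_*$.*

**(a)** *For $|\beta|\le N-2-n$, $t\ge2$ and $y\in\mathbb R^3$,*
$$
\begin{aligned}
\Big|\partial_y^\beta\Big(t^3\rho(t,ty)-\sum_{p\le q\le n}\frac{\log^pt}{t^q}\rho_{q,p}(y)\Big)\Big|&\lesssim\frac{\log^{n+1}t}{t^{n+1}\langle y\rangle^4},\\
\Big|\partial_y^\beta\Big(t^2\nabla\phi(t,ty)-\sum_{p\le q\le n}\frac{\log^pt}{t^q}E_{q,p}(y)\Big)\Big|&\lesssim\frac{\log^{n+1}t}{t^{n+1}\langle y\rangle^3}.
\end{aligned}\tag{1}
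$$
*Moreover, for each such $\beta$ and each $0\le i\le n_*+1$, there are $c_{q,\alpha,p}\in C_b^0$ such that, on $\mathcal D$,*
$$
\Big|t^{2+|\beta|}(\partial^\beta\nabla\phi)(t,X_i+tV_i)-\sum_{|\alpha|+p\le q\le n}\frac{x^\alpha\log^pt}{t^q}c_{q,\alpha,p}(v)\Big|\lesssim\Big(\frac{\langle x\rangle\log t}{t}\Big)^{n+1}.\tag{2}
$$

**(b)** *Let $g_{n+1}(t,x,v)=f(t,X_{n+1}+tV_{n+1},V_{n+1})$. For $|\kappa|\le N-2-n$, on $\mathcal D$,*
$$
\langle x\rangle^{N_x-n-1}\langle v\rangle^{N_v}\big|\partial_{x,v}^\kappa(g_{n+1}-f_\infty)\big|\lesssim\frac{\log^{n+1+|\kappa|}t}{t^{n+1}}.
$$

**(c)** *If $n<n_*$, there are $Q_{p,\alpha}\in C_b^{N-2-n}$ such that, for $|\kappa|\le N-3-n$, $t\ge2$ and $v\in\mathbb R^3$,*
$$
\Big|\partial_v^\kappa\Big(\int_{|x|<t}g_{n+1}\,dx-\int f_\infty\,dx-\sum_{|\alpha|+p\le n}\frac{\log^pt}{t^{n+1}}Q_{p,\alpha}(v)\int x^\alpha f_\infty\,dx\Big)\Big|\lesssim\frac{\log^{n+3+|\kappa|}t}{t^{n+2}\langle v\rangle^{N_v}}.
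$$

### Comparison with [BV]

The theorem contains [BV, Theorem 3.2]. That theorem has the same smallness hypothesis and assumes
$$
N\ge3,\qquad N_v\ge7,\qquad N_x\ge2\sqrt{2N}+5,\qquad N\ge r_{n+1}:=1+\tfrac12(n+1)(n+2).
$$
It allows $N-r_{n+1}$ derivatives in (a) and (b), and one fewer in (c). Since $r_{n+1}\ge n+2$, and these hypotheses imply $N_x>2n+8$, its ranges lie within ours. Its informal version, [BV, Theorem 1.2], assumes the weight $N+4$ in $x$. Then $n_*=N-2$, so that version is covered too.

To translate the statements, note the following.

- Our $E_\infty$ is their $\nabla_v\phi_\infty$.
- With $G=t\nabla_x+\nabla_v$, one has $\partial_y^\beta[t^3\rho(t,ty)]=t^3\int (G^\beta f)(t,ty,v)\,dv$.
- The weight in their definition of an expansion is $\langle t+|x|\rangle^{-3}t^{2-n}\approx\langle x/t\rangle^{-3}t^{-n-1}$.
- Leibniz's rule puts (c) in their form.

The logarithmic exponents above are at most $N$, where [BV] has $N(n+3)$.

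### What is new

The proof in [BV] runs one induction through (a), (b) and (c) together. At each order it recovers $\rho$ from $g_n$. This requires inverting the modified characteristics, expanding the inverse, changing variables in the velocity integral and expanding a Jacobian.

Here (1) is proved first, to all orders, from the moment system (9). Then (b) is one integration in time, and (c) is the next term of the same integral. None of the inversions or Jacobian expansions is needed. Since nothing is fed back from $g_n$ to $\rho$, the loss of derivatives becomes linear in $n$.

Several ingredients are borrowed. The variables $(x/t,\,x-tv)$, and the use of the continuity equation in them to bound the force and its gradient, come from [FOPW]. Iteration on the force goes back to [BD]. The ordering of derivatives in Lemma 2, the form of $X_n,V_n$ and identity (16) come from [BV]. Taking moments is classical in kinetic theory; the point here is that this hierarchy can be solved order by order without a closure. No result of these papers is assumed.

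**Notation.** We write $\ell=\ell(t)=\log(e+t)$, which is comparable to $\log t$ for $t\ge2$. The symbol $\ell^C$ denotes some fixed power of $\ell$. From Section 3 on, implicit constants may depend on $N$, $N_x$, $N_v$ and $[f_0]_{N_x,N_v}$.

## 2. Global existence and the moment system

**Lemma 1.**

1. *$\|K*u\|_{L^\infty}\lesssim\|\langle y\rangle^2u\|_{L^\infty}$, and $K*u$ has a modulus of continuity depending only on the right side.*
2. *If $u\in B^1$, then $\displaystyle\|K*\partial_ju\|_{L^\infty}\lesssim\|u\|_0+\sup_{0<|y-y'|\le1}\frac{|u(y)-u(y')|}{|y-y'|^{1/2}}$.*
3. *If $u\in B^1$, then $|K*\partial_ju(y)|\lesssim\langle y\rangle^{-3}\|u\|_1$.*

*Proof.* Part 1 holds because $K\in L^1+L^2$ and translations are continuous in $L^1$ and $L^2$.

For part 2, write $(\partial_ju)(y-z)$ as $-\partial_{z_j}[u(y-z)-u(y)]$ for $|z|<1$, and as $-\partial_{z_j}[u(y-z)]$ for $|z|>1$. Integrate by parts against $K(z)$ and use $|\nabla K(z)|\lesssim|z|^{-3}$.

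For part 3 we may assume $|y|\ge1$. In $\int K(y-z)\partial_ju(z)\,dz$, the ball $|z|<|y|/2$ contributes $O(|y|^{-3}\|u\|_0)$ after an integration by parts. The rest is at most $\|u\|_1\int_{|z|>|y|/2}|y-z|^{-2}|z|^{-4}dz=C|y|^{-3}\|u\|_1$. ∎

### The linear equation

For $0<\delta\le1$, let $\mathcal F$ be the set of fields $F(t,x)$ whose $x$-derivatives of order $\le N$ are continuous and satisfy
$$
|\partial_x^\beta F(t,x)|\le\delta(1+t)^{-2-|\beta|},\qquad|\beta|\le N.
$$
Given $F\in\mathcal F$, let $f$ solve the Vlasov equation with $F$ in place of $\nabla\phi$ and with data $f_0$. Then $g(t,x,v)=f(t,x+tv,v)$ solves
$$
Lg=0,\qquad L=\partial_t+\mu F(t,x+tv)\cdot(t\nabla_x-\nabla_v).\tag{3}
$$
The characteristic $(\bar x,\bar v)$ of $L$ starting at $(x_0,v_0)$ at time $0$ satisfies
$$
|\bar x(t)-x_0|\le\ell(t),\qquad|\bar v(t)-\bar v(\tau)|\le(1+\tau)^{-1}\qquad(0\le\tau\le t).\tag{4}
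$$

**Lemma 2.** *If $\delta$ is small, depending only on $N$, then for $|\beta|+|\gamma|\le N$,*
$$
|\partial_x^\beta\partial_v^\gamma g|(t,\bar x(t),\bar v(t))\le2\,\ell(t)^{|\gamma|}\max_{|\kappa|\le N}|\partial^\kappa f_0|(x_0,v_0).
$$

*Proof.* By mollification we may assume that $F$ is smooth in $x$ and that $f_0$ is smooth. Let $U_j(t)$ be the maximum of the left side over $|\beta|+|\gamma|\le N$, $|\gamma|\le j$, and let $U_{-1}=0$.

By Leibniz's rule, $L\partial_x^\beta\partial_v^\gamma g$ is a linear combination of the terms
$$
\partial_x^{\beta'}\partial_v^{\gamma'}[F(t,x+tv)]\cdot(t\nabla_x-\nabla_v)\partial_x^{\beta-\beta'}\partial_v^{\gamma-\gamma'}g,\qquad(\beta',\gamma')\ne0.
$$
The first factor is at most $\delta(1+t)^{-2-|\beta'|}$. So every coefficient is $O(\delta(1+t)^{-2})$, except that of the $\nabla_x$ term when $\beta'=0$. In that case $\gamma'\ne0$, and the term has fewer than $|\gamma|$ derivatives in $v$ on $g$. Hence
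$$
U_j(t)\le U_N(0)+C\delta\int_0^t\Big(\frac{U_{j-1}(\tau)}{1+\tau}+\frac{U_N(\tau)}{(1+\tau)^2}\Big)d\tau.
$$
Thus $A=\max_j\sup_{\tau\le t}\ell(\tau)^{-j}U_j(\tau)$ satisfies $A\le U_N(0)+C'\delta A$. Choose $\delta$ with $C'\delta\le1/2$. ∎

Fix this $\delta$. Lemma 2 and (4) give, for $a,b\ge0$,
$$
|\partial^\kappa_{x,v}g|\lesssim[f_0]_{a,b}\,\ell^{N+a}\langle x\rangle^{-a}\langle v\rangle^{-b},\qquad|\kappa|\le N.\tag{5}
$$

### The moments

For $t\ge1$ put $E(t,y)=t^2F(t,ty)$, with components $E^j$. Equation (3) becomes
$$
\partial_tg=-\frac\mu tE\Big(t,v+\frac xt\Big)\cdot Dg,\qquad D=\nabla_x-\frac1t\nabla_v.\tag{6}
$$
Define
$$
h(t,y,z)=g\Big(t,z,y-\frac zt\Big),\qquad m_\alpha(t,y)=\int z^\alpha h(t,y,z)\,dz.\tag{7}
$$
Then $m_0(t,y)=t^3\rho(t,ty)$ and $(K*m_0)(t,y)=t^2(K*\rho)(t,ty)$.

For $t\ge1$ we have $\int\langle z\rangle^{-4}\langle y-z/t\rangle^{-4}dz\lesssim\langle y\rangle^{-4}$. Indeed, if $|y|\ge1$, the region $|z|\le t|y|/2$ contributes $O(|y|^{-4})$ and its complement contributes $O((t|y|)^{-4}t^3)$. So (5) implies
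$$
\|m_\alpha(t)\|_N\lesssim[f_0]_{a,7}\,\ell^{N+a},\qquad|\alpha|\le a-4.\tag{8}
$$
By (6), $t\partial_th=t^{-1}z\cdot\nabla_yh-\mu E(t,y)\cdot\nabla_zh$. Multiply by $z^\alpha$ and integrate in $z$. If $[f_0]_{a,7}<\infty$ and $|\alpha|\le a-5$, we obtain
$$
\boxed{\;t\,\partial_tm_\alpha=\frac1t\sum_{j=1}^3\partial_jm_{\alpha+e_j}+\mu\sum_{j=1}^3\alpha_jE^jm_{\alpha-e_j}\;}\tag{9}
$$
where $e_j$ are the unit multi-indices. Higher moments enter only with a factor $1/t$. The force multiplies only lower moments, and it is absent when $\alpha=0$.

**Proposition 3.** *If $\varepsilon=[f_0]_{8,7}$ is small, depending only on $N$, then (VP) has a unique global solution, and $\nabla\phi\in\mathcal F$.*

*Proof.* For $F\in\mathcal F$ let $\Gamma F=K*\rho$, where $\rho$ is the density of the linear solution above. We first show that $\Gamma F\in\mathcal F$.

For $t\le T$ and $|\beta|\le N$, (5) gives
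$$
|\partial^\beta\rho(t,x)|\le C_T\,\varepsilon\int\langle x-tv\rangle^{-8}\langle v\rangle^{-7}dv\le C'_T\,\varepsilon\langle x\rangle^{-2}.\tag{10}
$$
By Lemma 1(1), $|\partial^\beta\Gamma F|\lesssim\varepsilon$ for $t\le1$.

For $t\ge1$ let $u=\partial^\beta m_0$ with $|\beta|\le N-1$. By (8), and (9) with $\alpha=0$,
$$
\|\partial_tu\|_0\lesssim\varepsilon t^{-3/2},\qquad\|u\|_1\lesssim\varepsilon t^{1/2}.
$$
Integrating the first bound gives $\|u(t)\|_0\lesssim\varepsilon$. If $0<r=|y-y'|\le1$ and $t'=\min(t,1/r)$, then
$$
|u(t,y)-u(t,y')|\lesssim\|u(t)-u(t')\|_0+r\|u(t')\|_1\lesssim\varepsilon r^{1/2}.
$$
Lemma 1(1) and (2) now give $\|K*m_0(t)\|_{C_b^N}\lesssim\varepsilon$. That is, $|\partial^\beta\Gamma F|\lesssim\varepsilon t^{-2-|\beta|}$ for $|\beta|\le N$. Hence $\Gamma F\in\mathcal F$ when $\varepsilon$ is small.

Next let $F_2\in\mathcal F$, and let $F_1$ be continuous and bounded on $[0,T]\times\mathbb R^3$. Let $g_1,g_2$ be $C^1$ solutions of the corresponding equations $L_ig_i=0$ with data $f_0$. Then
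$$
L_1(g_1-g_2)=\mu(F_2-F_1)(t,x+tv)\cdot(t\nabla_x-\nabla_v)g_2.
$$
Characteristics of $L_1$ exist by Peano's theorem and move a bounded distance during $[0,T]$. Integrate along them, use (5) for $g_2$, and then integrate in $v$ as in (10). By Lemma 1(1),
$$
\|K*(\rho_1-\rho_2)(t)\|_{L^\infty}\le C\int_0^t\|(F_1-F_2)(\tau)\|_{L^\infty}d\tau\qquad(t\le T),
$$
with $C$ depending only on $N$, $T$ and a bound for $F_1$.

Consequently the iterates $\Gamma^j(0)$ converge uniformly on $[0,T]\times\mathbb R^3$ for every $T$. Their $x$-derivatives of order $\le N$ are bounded and uniformly equicontinuous in $x$, by (10) and Lemma 1(1), so these converge uniformly too. The limit lies in $\mathcal F$ and is fixed by $\Gamma$. The same inequality and Grönwall's lemma give uniqueness. ∎

From now on $F=\nabla\phi$, so that $E=K*m_0$.

## 3. Expansion of the density and the force

Let $B$ be one of the spaces $B^r$, $C_b^r$. For $k\ge-1$ and $d\ge0$, write $u\in\mathcal A^k_d(B)$ if there are $u_{q,p}\in B$ such that
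$$
\Big\|u(t)-\sum_{q=0}^k\sum_{p=0}^{q+d}\frac{\log^pt}{t^q}u_{q,p}\Big\|_B\lesssim\frac{\ell^C}{t^{k+1}}\qquad(t\ge1).
$$
For $k=-1$ the sum is empty. The coefficients are unique, and multiplying out shows that
$$
\mathcal A_0^k(C_b^r)\cdot\mathcal A_d^k(B^r)\subset\mathcal A_d^k(B^r).
$$

**Proposition 4.** *If $-1\le k\le N-1$ and $|\alpha|+k\le N_x-5$, then $m_\alpha\in\mathcal A^k_{|\alpha|}(B^{N-1-k})$.*

*Proof.* We use induction on $k$ and, for fixed $k$, induction on $|\alpha|$. The case $k=-1$ is (8). Let $k\ge0$ and $r=N-1-k$, and consider the two terms on the right of (9).

By the case $k-1$, we have $m_{\alpha+e_j}\in\mathcal A^{k-1}_{|\alpha|+1}(B^{r+1})$. So the first term lies in $\mathcal A^k_{|\alpha|}(B^r)$ and has no coefficient with $q=0$.

The second term vanishes if $\alpha=0$. If $\alpha\ne0$, the induction on $|\alpha|$ has already treated $m_0$ and $m_{\alpha-e_j}$ at order $k$. Then $E=K*m_0\in\mathcal A_0^k(C_b^r)$ by Lemma 1(1), so the second term lies in $\mathcal A^k_{|\alpha|-1}(B^r)$.

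Now integrate (9) against $d\tau/\tau$ from $1$ to $t$.

- A term $\log^p\tau$ has $p\le|\alpha|-1$ and gives a multiple of $\log^{p+1}t$.
- A term $\tau^{-q}\log^p\tau$ with $q\ge1$ gives a constant, plus $t^{-q}$ times a polynomial of degree $p$ in $\log t$.
- The remainder is integrable at infinity. It gives a fixed element of $B^r$, plus a term of norm $O(t^{-k-1}\ell^C)$.

All of these, and $m_\alpha(1)$, belong to $\mathcal A^k_{|\alpha|}(B^r)$. ∎

**Proof of (1).** By (9) with $\alpha=0$, and (8), there is $\rho_{0,0}\in B^{N-1}$ such that
$$
m_0(t)=\rho_{0,0}-\operatorname{div}J(t),\qquad J^j(t)=\int_t^\infty m_{e_j}(\tau)\,\frac{d\tau}{\tau^2}.\tag{11}
$$
For $n\le n_*$, Proposition 4 gives $m_{e_j}\in\mathcal A_1^n(B^{N-1-n})$. Hence $J\in\mathcal A_0^{n+1}(B^{N-1-n})$, with no coefficient at $q=0$. Moving the terms with $q=n+1$ into the remainder, we get
$$
\Big\|J(t)-\sum_{q=1}^n\sum_{p=0}^q\frac{\log^pt}{t^q}J_{q,p}\Big\|_{N-1-n}\lesssim\Big(\frac\ell t\Big)^{n+1}\qquad(t\ge1).\tag{12}
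$$
The coefficient $J_{q,p}$ already occurs in the expansion obtained for $n=q-1$, so it belongs to $B^{N-q}$. Put $\rho_{q,p}=-\operatorname{div}J_{q,p}\in B^{N-1-q}$ for $q\ge1$. By Lemma 1(1), $E_{q,p}=K*\rho_{q,p}\in C_b^{N-1-q}$.

Taking the divergence in (12) gives the first line of (1). Applying Lemma 1(3) to the derivatives of the remainder in (12) gives the second. Both hold for all $t\ge1$ with $\ell$ in place of $\log t$ on the right.

Finally, by (5) and the mean value theorem,
$$
\int f(t,x,v)\,dx=\int g(t,z,v)\,dz=m_0(t,v)+O(\ell^C/t).
$$
So this integral tends to $\rho_{0,0}(v)$. ∎

## 4. The modified characteristics

The function
$$
\theta=\frac{\langle x\rangle+\log t}{t}
$$
is bounded on $\mathcal D$, and $1/t\le\theta\lesssim\langle x\rangle\ell/t$. We write $u=O_k(A)$ if $|\partial_{x,v}^\kappa u|\lesssim A$ on $\mathcal D$ for all $|\kappa|\le k$.

Let $H_q^r$ be the space of scalar or vector functions of the form
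$$
\sum_{|\alpha|+p\le q}\frac{x^\alpha\log^pt}{t^q}\,c_{\alpha,p}(v),\qquad c_{\alpha,p}\in C_b^r.
$$
These are the homogeneous polynomials of degree $q$ in $(1/t,\ \log t/t,\ x/t)$. The following properties can be checked on monomials.

- $H_q^rH_{q'}^r\subset H_{q+q'}^r$, and $\partial_xH_q^r\subset t^{-1}H_{q-1}^r$ for $q\ge1$.
- Elements of $H_q^r$ are $O_r(\theta^q)$.
- $H_q^r$ is preserved by $P\mapsto t\int_t^\infty P\,d\tau/\tau^2$ and, if $q\ge1$, by $P\mapsto\int_t^\infty P\,d\tau/\tau$.

Let $w=w_1+w_2+\cdots$ be a finite sum of vector functions $w_j\in H_j^k$. Define $T_q^\beta[w]$ as the part of degree $q$ of
$$
\sum_{j+|\gamma|\le q}\ \sum_{p\le j}\frac{\log^pt}{t^j}\,\frac{w^\gamma}{\gamma!}\,\partial^{\beta+\gamma}E_{j,p}(v).
$$
It depends only on $w_1,\dots,w_q$.

**Lemma 5.** *If $n\le n_*$ and $k+|\beta|\le N-2-n$, then*
$$
(\partial^\beta E)(t,v+w)=\sum_{q=0}^nT_q^\beta[w]+O_k(\theta^{n+1}).
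$$

*Proof.* We have $w=O_k(\theta)=O_k(1)$. By the chain rule, $u(v+sw)=O_k(\|u\|_{C_b^k})$, uniformly in $s\in[0,1]$. So the remainder in the second line of (1), evaluated at $y=v+w$, is $O_k(\theta^{n+1})$.

In the term $t^{-j}\log^pt\;\partial^\beta E_{j,p}(v+w)$, apply Taylor's formula at $v$ to order $n-j$. The integral remainder involves the functions $w^\gamma\,\partial^{\beta+\gamma}E_{j,p}(v+sw)$ with $|\gamma|=n-j+1$. Since $k+|\beta|+|\gamma|\le N-1-j$, these are $O_k(\theta^{n-j+1})$, and the factor $t^{-j}\log^pt$ supplies the remaining $\theta^j$. Finally, the polynomial terms of degree greater than $n$ are also $O_k(\theta^{n+1})$. ∎

The characteristics of (6) solve
$$
\dot X=\frac\mu tE\Big(t,V+\frac Xt\Big),\qquad\dot V=-\frac\mu{t^2}E\Big(t,V+\frac Xt\Big).
$$
We solve this system degree by degree. Start with
$$
P_0=E_\infty(v),\qquad\xi_0=\mu P_0\log t,\qquad\eta_0=\frac{\mu P_0}t,\qquad w_1=\eta_0+\frac{x+\xi_0}t\in H_1^{N-1}.
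$$
For $1\le q\le n_*$ define
$$
P_q=T_q^0[w_1+\dots+w_q],\qquad\xi_q=-\mu\int_t^\infty P_q\frac{d\tau}\tau,\qquad\eta_q=\mu\int_t^\infty P_q\frac{d\tau}{\tau^2},\qquad w_{q+1}=\eta_q+\frac{\xi_q}t.
$$
If $j+|\gamma|\le q$, then $\partial^\gamma E_{j,p}\in C_b^{N-1-q}$. So by induction $P_q,\xi_q,t\eta_q\in H_q^{N-1-q}$ and $w_{q+1}\in H_{q+1}^{N-1-q}$ for $q\ge1$. Therefore
$$
X_n=x+\sum_{q<n}\xi_q,\qquad V_n=v+\sum_{q<n}\eta_q
$$
have the form and the regularity stated in the theorem. By construction,
$$
\partial_t\xi_q=\frac\mu tP_q,\qquad\partial_t\eta_q=-\frac\mu{t^2}P_q\qquad(0\le q\le n_*).\tag{13}
$$

Put $Y_i=V_i+X_i/t$. Then $Y_0=v+x/t$, and $Y_i=v+w_1+\dots+w_i$ for $i\ge1$. Since $t^{2+|\beta|}(\partial^\beta\nabla\phi)(t,X_i+tV_i)=(\partial^\beta E)(t,Y_i)$, Lemma 5 with $k=0$ proves (2). This completes the proof of (a).

With $\beta=0$, Lemma 5 also gives, for $n\le n_*$,
$$
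E(t,Y_i)=P_0+\dots+P_n+O_{N-2-n}(\theta^{n+1}),\qquad i\in\{n,n+1\}.\tag{14}
$$

## 5. Scattering

Let $W=\langle x\rangle^{-N_x}\langle v\rangle^{-N_v}$. The next lemma shows that, along the modified characteristics, this weight costs no logarithm.

**Lemma 6.** *Let $n\le n_*$, $k\le N-2-n$ and $|\beta|+|\gamma|\le1$. Then*
$$
(\partial_x^\beta\partial_v^\gamma g)(t,X_{n+1},V_{n+1})=O_k(\ell^{k+|\gamma|}W).
$$

*Proof.* By construction,
$$
X_{n+1}=x+\mu E_\infty(v)\log t+O_k(\theta),\qquad V_{n+1}=v+O_k(1/t).\tag{15}
$$
Fix $(t,x,v)\in\mathcal D$. Let $(\bar x,\bar v)$ be the characteristic of $L$ passing through $(X_{n+1},V_{n+1})$ at time $t$, and let $(x_0,v_0)$ be its initial point. By (4) and (15), $\langle v\rangle\lesssim\langle v_0\rangle$, and for $1\le\tau\le t$,
$$
\Big|\bar v(\tau)+\frac{\bar x(\tau)}\tau-v\Big|\lesssim\frac{\langle x_0\rangle\ell(\tau)}\tau.
$$
The field $E_\infty$ is Lipschitz, and $|E(\tau,\cdot)-E_\infty|\lesssim\ell(\tau)/\tau$ by (1). Hence
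$$
\Big|\frac d{d\tau}\big(\bar x-\mu E_\infty(v)\log\tau\big)\Big|=\frac1\tau\Big|E\Big(\tau,\bar v+\frac{\bar x}\tau\Big)-E_\infty(v)\Big|\lesssim\frac{\langle x_0\rangle\ell(\tau)}{\tau^2}.
$$
Integrating over $[1,t]$ and using (15), we find $\langle x\rangle\lesssim\langle x_0\rangle$. Lemma 2 therefore gives
$$
|\partial_x^{\beta'}\partial_v^{\gamma'}g|(t,X_{n+1},V_{n+1})\lesssim\ell^{|\gamma'|}W,\qquad|\beta'|+|\gamma'|\le N.
$$
Now apply the chain rule. Each additional $x$-derivative on $g$ comes with a derivative of $X_{n+1}$, which is $O(\ell)$. Each additional $v$-derivative on $g$ costs a factor $\ell$ and comes with a derivative of $V_{n+1}$, which is $O(1)$. There are at most $k$ additional derivatives. ∎

We will also use that, for $j\ge1$ and fixed $x$,
$$
\int_t^\infty\theta(\tau,x)^j\,\ell(\tau)^k\,\frac{d\tau}\tau\lesssim\theta(t,x)^j\,\ell(t)^k.
$$
This follows from $\theta(st,x)\le\theta(t,x)(1+\log s)/s$ and $\ell(st)\le\ell(t)(1+\log s)$ for $s\ge1$. Note that a point of $\mathcal D$ stays in $\mathcal D$ as $t$ increases.

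**Proof of (b).** We have $g_{n+1}=g(t,X_{n+1},V_{n+1})$. By (6) and (13),
$$
\partial_tg_{n+1}=\frac\mu t\big(P_0+\dots+P_n-E(t,Y_{n+1})\big)\cdot(Dg)(t,X_{n+1},V_{n+1}).\tag{16}
$$
For $k\le N-2-n$, the right side is $O_k(t^{-1}\theta^{n+1}\ell^kW)$, by (14) and Lemma 6. So $g_{n+1}$ converges locally in $C^k$ as $t\to\infty$.

The limit does not depend on $n$, because Lemma 2 and (15) give $|g_{n+1}-g_1|\lesssim\ell\theta\to0$ for fixed $(x,v)$. Call it $f_\infty$. Integrating (16) from $t$ to $\infty$ gives
$$
g_{n+1}=f_\infty+O_k(\theta^{n+1}\ell^kW),\qquad k\le N-2-n.\tag{17}
$$
Since $\theta\lesssim\langle x\rangle\ell/t$, this is (b).

Taking $n=0$ and $t=\max(2,|x|)$ in (17) and Lemma 6, we also see that $f_\infty\in C^{N-2}$ and
$$
|\partial^\kappa f_\infty|\lesssim\langle x\rangle W,\qquad|\kappa|\le N-2.\tag{18}
$$
∎

**Proof of (c).** Let $n<n_*$ and $k=|\kappa|\le N-3-n$. We identify the leading term of each factor in (16).

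By (14) at order $n+1$,
$$
P_0+\dots+P_n-E(t,Y_{n+1})=-P_{n+1}+O_k(\theta^{n+2}).
$$
The matrices $\partial_xX_{n+1}-I$ and $\partial_xV_{n+1}$ are $O_k(1/t)$. So the chain rule, Lemma 6, and (17) with $k+1$ derivatives give
$$
(Dg)(t,X_{n+1},V_{n+1})=\nabla_xg_{n+1}+O_k(t^{-1}\ell^{k+1}W)=\nabla_xf_\infty+O_k(\theta\,\ell^{k+1}W).
$$
Using (13), equation (16) becomes
$$
\partial_t\big(g_{n+1}+\xi_{n+1}\cdot\nabla_xf_\infty\big)=O_k(t^{-1}\theta^{n+2}\ell^{k+1}W).
$$
Since $\xi_{n+1}\to0$ as $t\to\infty$, it follows that
$$
g_{n+1}=f_\infty-\xi_{n+1}\cdot\nabla_xf_\infty+O_k(\theta^{n+2}\ell^{k+1}W).\tag{19}
$$

Apply $\partial_v^\kappa$ and integrate over $|x|<t$. As $N_x\ge n+7$, the remainder contributes $O(t^{-n-2}\ell^{n+3+k}\langle v\rangle^{-N_v})$.

For $|x|\ge t$, the form of $\xi_{n+1}$ and (18) give
$$
\big|\partial_v^\kappa(f_\infty-\xi_{n+1}\cdot\nabla_xf_\infty)\big|\lesssim(|x|/t)^{n+2}\langle x\rangle W\le t^{-n-2}\langle x\rangle^{-4}\langle v\rangle^{-N_v}.
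$$
So, within the same error, the two main terms of (19) may be integrated over all of $\mathbb R^3$. An integration by parts gives
$$
\int(f_\infty-\xi_{n+1}\cdot\nabla_xf_\infty)\,dx=\int(1+\operatorname{div}_x\xi_{n+1})f_\infty\,dx.
$$
Finally, $\operatorname{div}_x\xi_{n+1}\in t^{-1}H_n^{N-2-n}$. This means that
$$
\operatorname{div}_x\xi_{n+1}=\sum_{|\alpha|+p\le n}\frac{x^\alpha\log^pt}{t^{n+1}}\,Q_{p,\alpha}(v),\qquad Q_{p,\alpha}\in C_b^{N-2-n}.
$$
This proves (c) and completes the proof of the theorem. ∎

## 6. The coefficients in terms of the scattering state

The constants of integration in Proposition 4 are the moments of $f_\infty$. To see this, let $|\alpha|\le N_x-5$. In (7), replace $y-z/t$ by $y+\mu E_\infty(y)/t$, which by (5) costs $O(\ell^C/t)$. Then substitute $z=x+\mu E_\infty(y)\log t$, so that the integrand contains $g_1(t,x,y)$. Using (17) for $|x|\le t$, and (5) and (18) for $|x|>t$, we get
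$$
m_\alpha(t,y)=\int\big(x+\mu E_\infty(y)\log t\big)^\alpha f_\infty(x,y)\,dx+O(\ell^C/t).
$$
In particular $\rho_{0,0}=\int f_\infty\,dx$, and (9) computes every $\rho_{q,p}$ recursively from the moments of $f_\infty$. For example, when $N\ge3$, (11) and (1) give
$$
t^3\rho(t,ty)=\rho_{0,0}(y)-\frac1t\operatorname{div}_y\Big(\int xf_\infty(x,y)\,dx+\mu(1+\log t)\,\rho_{0,0}(y)E_\infty(y)\Big)+O\Big(\frac{\log^2t}{t^2}\Big).
$$
This agrees with the first-order expansion computed in [BV, §7.2].
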